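\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Mp}{\mathcal M^+_{\lambda,\Lambda}}
\newcommand{\Mm}{\mathcal M^-_{\lambda,\Lambda}}

\title{Global Bifurcation for Pucci's Operator\\ from Schauder's Fixed Point Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Busca, Esteban and Quaas proved that an unbounded branch of solutions with a
fixed number of zeros bifurcates from each radial half-eigenvalue of Pucci's
operator in a ball. We give a short proof of this theorem, including the
description of the radial spectrum, which uses only elementary ordinary
differential equations and Schauder's fixed point theorem. The same argument
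gives the branches of positive and negative solutions in a general regular domain.
\end{abstract}

\section{Introduction}

A fully nonlinear elliptic equation that is not monotone in the unknown may
have many solutions, and bifurcation from zero is one way to find them. The
model problem considered here is
\begin{equation}\label{B}
-\Mp(D^2u)=\mu u+f(u,\mu)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain with $C^2$ boundary. For
$0<\lambda\le\Lambda$ and a symmetric matrix $X$ with eigenvalues $e_i$, Pucci's
operators are
\[
\Mp(X)=\Lambda\sum_{e_i>0}e_i+\lambda\sum_{e_i<0}e_i,\qquad \Mm(X)=-\Mp(-X).
\]
We assume only that $f$ is continuous and that $f(s,\mu)=o(|s|)$ as $s\to0$,
uniformly for bounded $\mu$. Solutions are strong solutions: they belong to
$W^{2,N}_{\rm loc}(\Omega)\cap C(\bar\Omega)$ and satisfy the equation a.e. Sets
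of solutions $(\mu,u)$ carry the topology of $\R\times C(\bar\Omega)$, and
$\|\cdot\|$ is the supremum norm.

The associated eigenvalue problem is
\begin{equation}\label{EV}
-\Mp(D^2u)=\mu u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
For $\lambda=\Lambda$ the operator is a multiple of the Laplacian, and
\eqref{B} falls under Rabinowitz's theory \cite{R}. For $\lambda<\Lambda$ it is
only positively homogeneous, and one speaks of half-eigenvalues. The four
results below, apart from a strengthening noted after Theorem \ref{general},
are in the paper of Busca, Esteban and Quaas \cite{BEQ}, whose arXiv numbering we
quote. Our contribution is a simpler proof of the bifurcation theorems. No
result of \cite{BEQ} is used.

We begin with the first half-eigenvalues.

\begin{prop}\label{first}
Problem \eqref{EV} has solutions $(\mu_1^+,\varphi_1^+)$ and
$(\mu_1^-,\varphi_1^-)$ with $\mu_1^\pm>0$ and $\varphi_1^-<0<\varphi_1^+$ in
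$\Omega$. The pairs $(\mu_1^\pm,t\varphi_1^\pm)$, $t>0$, are its only positive
and negative solutions.
\end{prop}

This is \cite[Proposition 1.1 i)]{BEQ}. It goes back to Lions \cite{L}; for
general convex operators see Quaas and Sirakov \cite{QS}. In the ball the whole
radial spectrum can be described.

\begin{teo}\label{spectrum}
Let $\Omega=B_1$. There are two sequences
$0<\mu_1^\pm<\mu_2^\pm<\cdots\to\infty$ and functions $\varphi_k^\pm$ such that
the nontrivial radial solutions of \eqref{EV} are exactly the pairs
$(\mu_k^\pm,t\varphi_k^\pm)$, $t>0$. Here $\varphi_k^\pm(0)=\pm1$, and
$\varphi_k^\pm$ vanishes at exactly $k-1$ points of $(0,1)$, each a simple zero.
\end{teo}

This is \cite[Theorem 1.2]{BEQ}. It was extended to general radial operators by
Esteban, Felmer and Quaas \cite{EFQ} and by Ikoma and Ishii \cite{II}. We now
return to \eqref{B}, first in a general domain.

\begin{teo}\label{general}
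The set of nontrivial solutions of \eqref{B} has an unbounded connected
component which consists of positive (resp.\ negative) solutions and has
$(\mu_1^+,0)$ (resp.\ $(\mu_1^-,0)$) in its closure.
\end{teo}

This contains \cite[Theorem 1.3]{BEQ}, whose statement also allows the branch to
be bounded and to return to another eigenvalue. For further results on branches
of one sign see Luo and Dai \cite{LD}. The main theorem,
\cite[Theorem 1.4]{BEQ}, concerns all the radial half-eigenvalues.

\begin{teo}\label{main}
Let $\Omega=B_1$, $k\ge1$ and $\sigma\in\{+,-\}$. The set of nontrivial radial
solutions of \eqref{B} has an unbounded connected component $S_k^\sigma$ with
$(\mu_k^\sigma,0)$ in its closure. If $(\mu,u)\in S_k^\sigma$, then $u(0)$ has
sign $\sigma$ and $u$ has exactly $k-1$ zeros in $(0,1)$, all simple.
\end{teo}

\begin{rem}
The results for $\Mm$ follow on replacing $u$ by $-u$.
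\end{rem}

The proof in \cite{BEQ} computes the Leray--Schauder degree of
$I-\mu(-\Mp)^{-1}$ in the gaps of the spectrum. It uses a homotopy in $\lambda$
to the Laplacian, the continuity in $\lambda$ and the interlacing of the
half-eigenvalues, and a non-existence theorem for a forced equation when $\mu$
lies between $\mu_k^+$ and $\mu_k^-$. It then repeats the proof of Rabinowitz's
alternative. See \cite{AQ,LY} for extensions to other extremal operators.

None of these steps is needed here. We write \eqref{B} as $-\Mp(D^2u)=cu$ and
freeze the potential $c=\mu+f(u,\mu)/u$. We solve the radial initial value
problem with this potential, and use the position of the $k$-th zero to correct
$\mu$. For constant potentials, scaling shows that the correction points towards
$\mu_k^\sigma$. This sign is enough for Schauder's theorem to produce the whole
branch. Each half-eigenvalue is treated alone, so the relative position of
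$\mu_k^+$ and $\mu_k^-$ plays no role.

Several ingredients have a history. Freezing a coefficient and applying
Schauder's theorem to find nodal solutions goes back to Wolkowisky \cite{Wo}.
Rebelo and Zanolin \cite{RZ} obtained nodal branches of Sturm--Liouville problems
by shooting and plane topology. Under our hypotheses the nonlinear initial value
problem may suffer from non-uniqueness and blow-up, and freezing removes both.
Proposition \ref{cont} below is a variant of the continuation theorems of
Leray--Schauder \cite{LS} and Browder \cite{Br}. Its proof combines a device
found in Solan and Solan \cite{SS}, moving the parameter by a cut-off function,
with minimal essential sets in the manner of Kinoshita \cite{K}.

Section 2 contains the continuation principle and the proofs of Proposition
\ref{first} and Theorem \ref{general}. Section 3 contains the proofs of Theorems
\ref{spectrum} and \ref{main}. It uses nothing from Section 2 after Proposition
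\ref{cont}, and in particular no elliptic estimates.

\section{Continuation and Bifurcation from the First Half-Eigenvalues}

Let $E=C(\bar\Omega)$, or $E=C([0,1])$ in the radial case, and regard real
numbers as constant functions. Put $g(s,\mu)=f(s,\mu)/s$ for $s\ne0$ and
$g(0,\mu)=0$. Then $g$ is continuous, so the potential
\[
c(\mu,u)=\mu+g(u,\mu)
\]
defines a continuous map $\R\times E\to E$ which is bounded on bounded sets, and
$c(\mu,0)=\mu$. The equation in \eqref{B} reads $-\Mp(D^2u)=c(\mu,u)u$.

We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a
continuous self-map of a nonempty closed convex subset of a Banach space has a
fixed point if its image is relatively compact.

\begin{prop}\label{cont}
Let $\mu_*\in\R$, and let $h:E\to\R$ and $W:E\to E$ be continuous maps such that
\begin{itemize}
\item[a)] $W$ sends bounded sets to relatively compact sets, and $\|W(c)\|\ge1$
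for all $c$;
\item[b)] $(\mu-\mu_*)h(\mu)>0$ for every constant $\mu\ne\mu_*$.
\end{itemize}
Then
\[
\Sigma=\{(\mu,u): h(c(\mu,u))=0\ \text{ and }\ u=tW(c(\mu,u))\text{ for some }t>0\}
\]
contains an unbounded connected set with $P=(\mu_*,0)$ in its closure.
\end{prop}

\begin{proof}
Call a continuous function $\chi:\R\times E\to\R$ a \emph{cut-off} if $\chi=1$
near $P$ and $\chi=-1$ outside a bounded set.

\smallskip
\emph{Step 1: compactness.} Along a bounded sequence in $\Sigma$, the potentials
$c_n$ and the numbers $t_n\le\|u_n\|$ are bounded. By a), a subsequence converges
to some $(\mu,u)$ with $h(c)=0$ and $u=tW(c)$, where $c=c(\mu,u)$ and $t\ge0$. If
$t=0$, then $u=0$ and $c=\mu$, so $\mu=\mu_*$ by b). Thus the limit lies in
$\Sigma\cup\{P\}$. Consequently $\Sigma$ is a closed subset of
$(\R\times E)\setminus\{P\}$, and $\Sigma\cap\{\chi=0\}$ is compact for every
cut-off $\chi$.

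\smallskip
\emph{Step 2: every cut-off $\chi$ vanishes somewhere on $\Sigma$.} Choose $R>0$
such that $\chi=-1$ whenever $|\mu-\mu_*|\ge R$ or $\|u\|\ge R$. Let
$\pi_1,\pi_2$ be the nearest point maps of $\R$ onto $[0,R]$ and
$[\mu_*-R,\mu_*+R]$, and let $\pi_3$ be the radial retraction of $E$ onto
$\{\|u\|\le R\}$. Schauder's theorem, on the product of these three sets, gives a
solution of
\[
t=\pi_1\big(t+\chi(\mu,u)\big),\qquad \mu=\pi_2\big(\mu-h(c)\big),\qquad
u=\pi_3\big(tW(c)\big),
\]
where $c=c(\mu,u)$.

Suppose $t=0$. Then $u=0$ and $c=\mu$. By b), the second equation forces
$\mu=\mu_*$. The first then gives $t=\pi_1(1)>0$, a contradiction.

Hence $t>0$, and the first equation gives $\chi(\mu,u)\ge0$. So
$|\mu-\mu_*|<R$ and $\|u\|<R$, which means that $\pi_2$ and $\pi_3$ have not
moved their arguments: $h(c)=0$ and $u=tW(c)$. Thus $(\mu,u)\in\Sigma$. Finally
$0<t\le\|u\|<R$, so $\pi_1$ has not moved its argument either, and
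$\chi(\mu,u)=0$.

\smallskip
\emph{Step 3: a connected subset.} Call a relatively closed subset of $\Sigma$
\emph{essential} if every cut-off vanishes somewhere on it. By Step 2, $\Sigma$
is essential. By the compactness of the sets $\Sigma\cap\{\chi=0\}$, so is the
intersection of any chain of essential sets. Zorn's lemma gives a minimal
essential set $Z$. Every sphere centred at $P$ is the zero set of a cut-off, so
$Z$ is unbounded and $P\in\bar Z$.

Suppose that $Z$ is the disjoint union of two nonempty relatively closed sets
$Z_1,Z_2$. By minimality there are cut-offs $\chi_i$ with no zero on $Z_i$. Let
$d_i$ be the distance to $Z_i$. By Step 1, $d_1+d_2>0$ away from $P$. Therefore
\[
\chi=\frac{d_2\chi_1+d_1\chi_2}{d_1+d_2},\qquad \chi(P)=1,
\]
is a cut-off. It equals $\chi_i$ on $Z_i$, so it has no zero on $Z$. This
contradiction shows that $Z$ is connected.
\end{proof}

To apply this in a general domain we recall two standard facts. Let $F$ be $\Mp$
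or $\Mm$, fix $q>N$, and put $d(x)=\operatorname{dist}(x,\partial\Omega)$.
\begin{itemize}
\item[(D)] For $\gamma,y\in E$ with $\gamma\ge0$, the problem
$-F(D^2v)+\gamma v=y$, $v|_{\partial\Omega}=0$, has a unique strong solution
$v=A_\gamma y$, and $\|v\|_{W^{2,q}(\Omega)}\le C\|y\|$ with $C$ independent of
$y$. The map $A_\gamma:E\to E$ is positively homogeneous, order preserving and
Lipschitz.
\item[(H)] If $z\in W^{2,q}(\Omega)$, $z\ge0$, $z|_{\partial\Omega}=0$ and
$\Mm(D^2z)\le Cz$ for some constant $C$, then either $z\equiv0$ or
$z\ge\delta d$ for some $\delta>0$.
\end{itemize}
For existence and the $W^{2,q}$ estimate see \cite[Theorem 4.6]{Wi}. The rest is
linear theory, because $F(D^2v_1)-F(D^2v_2)=\sum a_{ij}\partial_{ij}(v_1-v_2)$
with measurable coefficients $\lambda I\le(a_{ij})\le\Lambda I$. One uses the
Alexandroff--Bakelman--Pucci estimate, the strong maximum principle and Hopf's
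barrier \cite[Theorems 9.1 and 9.6, Lemma 3.4]{GT}. Since $W^{2,q}(\Omega)$ embeds
compactly in $C^1(\bar\Omega)$, the map $A_\gamma:E\to C^1(\bar\Omega)$ is compact
and continuous.

The next lemma is known (see \cite{QS}), and we prove it for completeness. The
existence part is the usual Krein--Rutman perturbation argument, as in
\cite[Section 3]{EFQ}.

\begin{lem}\label{principal}
For each $c\in E$ there is exactly one pair $(h(c),W(c))=(h,w)\in\R\times E$ with
\begin{equation}\label{pe}
-F(D^2w)=(c-h)w,\quad w>0\ \text{ in }\Omega,\qquad w|_{\partial\Omega}=0,\qquad\|w\|=1.
\end{equation}
The maps $h$ and $W$ are continuous, and $W$ satisfies {\rm a)}.
\end{lem}

\begin{proof}
\emph{Existence.} Let $A=A_{\|c\|-c}$. By (H), $Ad\ge\delta d$ for some
$\delta>0$. For $\varepsilon>0$ and $v\ge0$ we have
$\|A(v+\varepsilon)\|\ge\varepsilon\|A1\|>0$. So Schauder's theorem on
$\{v\ge0,\ \|v\|\le1\}$ gives
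\[
v=\nu A(v+\varepsilon),\qquad \nu=1/\|A(v+\varepsilon)\|.
\]
The largest $s$ with $v\ge sd$ is positive by (H). Since
$v\ge\nu A(sd)\ge\nu\delta sd$, we get $\nu\le1/\delta$. Letting
$\varepsilon\to0$ along a subsequence, we obtain $w=\nu_0Aw$ with $w\ge0$ and
$\|w\|=1$. By (H) this solves \eqref{pe}, with $h=\|c\|-\nu_0$.

\emph{Uniqueness.} Let $v_1,v_2>0$ vanish on $\partial\Omega$ and solve
$-F(D^2v_i)=c_iv_i$, where $c_1\le c_2$ in $E$. Put $s=\inf v_2/v_1$ and
$z=v_2-sv_1\ge0$. Then
\[
\Mm(D^2z)\le F(D^2v_2)-sF(D^2v_1)\le-c_1z .
\]
As $v_1\le Cd$, the alternative $z\ge\delta d$ in (H) contradicts the choice of
$s$. Hence $v_2=sv_1$, and so $c_1=c_2$. This proves uniqueness in \eqref{pe}.

\emph{Continuity.} The same comparison gives
$|h(c)-h(\tilde c)|\le\|c-\tilde c\|$, since otherwise $c-h(c)$ and
$\tilde c-h(\tilde c)$ would be strictly ordered. The identity
$W(c)=A_0\big((c-h(c))W(c)\big)$ now gives a). Together with (H), it also shows
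that if $c_n\to c$, then every limit point of $W(c_n)$ solves \eqref{pe}, and so
equals $W(c)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{first} and Theorem \ref{general}]
Take $F=\Mp$. Lemma \ref{principal} with $c=0$ gives the existence and uniqueness
of $\mu_1^+=-h(0)$ and $\varphi_1^+=W(0)$. We have $\mu_1^+>0$, since otherwise
$\varphi_1^+=A_0(\mu_1^+\varphi_1^+)\le0$. By uniqueness, $h(\mu)=\mu-\mu_1^+$ for
constants $\mu$. So Proposition \ref{cont} applies with $\mu_*=\mu_1^+$, and
$\Sigma$ is the set of positive solutions of \eqref{B}.

Among nontrivial solutions, $\Sigma$ is closed by (H). It is also open. Indeed,
if solutions $(\mu_n,u_n)$ converge to $(\mu,u)\in\Sigma$, then
$u_n=A_0(c(\mu_n,u_n)u_n)\to u$ in $C^1(\bar\Omega)$, and $u\ge\delta d$ gives
$u_n>0$ for large $n$. Hence the component containing the connected set of
Proposition \ref{cont} lies in $\Sigma$.

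For negative solutions, apply the same argument to $-u$, with $F=\Mm$ and with
$g(-s,\mu)$ in place of $g(s,\mu)$.
\end{proof}

\section{The Radial Spectrum and Bifurcation from Each of Its Points}

Let $m(s)=\Lambda s$ for $s\ge0$ and $m(s)=\lambda s$ for $s<0$, and let
$M=m^{-1}$. The Hessian of $u(x)=w(|x|)$ has the eigenvalue $w''$ once and the
eigenvalue $w'/r$ a further $N-1$ times. So for a radial potential $c$, the
equation $-\Mp(D^2u)=cu$ becomes
\begin{equation}\label{ode}
w''=M\big(-(N-1)\,m(w'/r)-c(r)w\big),\qquad r>0 .
\end{equation}
From now on $E=C([0,1])$, and each $c\in E$ is extended by $c(r)=c(1)$ for $r>1$.

We first solve the initial value problem. In the unknown $w'/r$, which is used in
\cite{EFQ} to study regularity at the origin, a single contraction does this on
the whole half-line.

\begin{lem}\label{ivp}
Let $a\in\R$ and $c\in E$.
\begin{itemize}
\item[i)] Equation \eqref{ode} has a unique solution $w\in C^2([0,\infty))$ with
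$w(0)=a$ and $w'(0)=0$. If $a\ne0$, its zeros are simple.
\item[ii)] For every $L>0$, the map $c\mapsto w$ from $E$ to $C^1([0,L])$ is
continuous and bounded on bounded sets.
\item[iii)] Every radial strong solution of $-\Mp(D^2u)=cu$ in $B_1$ with
$u(0)=a$ equals $w(|x|)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $b=(N-1)\Lambda/\lambda$ and $H(p,y)=bp+M(-(N-1)m(p)-y)$. The slopes of $H$
in $p$ lie in $[0,b]$, and $H$ is $1/\lambda$-Lipschitz in $y$. With $p=w'/r$,
equation \eqref{ode} reads $(r^{b+1}p)'=r^bH(p,cw)$. If $p$ is bounded near $0$
and $w(0)=a$, this is equivalent to $p=Tp$, where
\[
Tp(r)=\int_0^1s^bH\big(p(sr),c(sr)w_p(sr)\big)\,ds,\qquad
w_p(r)=a+\int_0^rs\,p(s)\,ds .
\]
Fix $\kappa>\|c\|/\lambda$, and work in the Banach space of continuous functions
on $[0,\infty)$ with finite norm $|p|_\kappa=\sup e^{-\kappa r^2}|p(r)|$. We have
$|T0|_\kappa\le\kappa|a|$ and
$|w_{p_1}-w_{p_2}|_\kappa\le|p_1-p_2|_\kappa/(2\kappa)$, so
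\begin{equation}\label{contr}
|Tp_1-Tp_2|_\kappa\le\frac{b+1/2}{b+1}\,|p_1-p_2|_\kappa .
\end{equation}
Thus $T$ has a unique fixed point $p$. The function $w=w_p$ solves \eqref{ode},
and $w''=H(p,cw)-bp$ is continuous up to $r=0$. The contraction is uniform for
$\|c\|<\kappa\lambda$, and $Tp$ depends continuously on $c$. This gives ii).

Estimate \eqref{contr} also holds for bounded continuous functions on an interval
$(0,L)$. Hence $w$ is the only solution on $(0,L)$ with $w(0)=a$ and $w'/r$
bounded. A double zero at some $r>0$ forces $w\equiv0$ by the Cauchy--Lipschitz
theorem. This proves i).

For iii), write $u(x)=v(|x|)$. Then $v'$ is locally absolutely continuous on
$(0,1)$ and \eqref{ode} holds a.e., so $v\in C^2(0,1)$. It suffices to bound
$v'/r$. Let $C=\|cv\|/\lambda$. By \eqref{ode}, $v''\le C$ where $v'>0$, and
$v''\ge-C$ where $v'<0$. Therefore
\[
|v'(r)|\le|v'(\rho)|+Cr\qquad(0<\rho<r<1).
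\]
Moreover $\liminf_{\rho\to0}|v'(\rho)|=0$. For $N=1$ this holds because $u$ is
even and $C^1$. For $N\ge2$ it holds because $D^2u\in L^N(B_{1/2})$ gives
$\int_0^{1/2}|v'|^N\,dr/r<\infty$. So $|v'(r)|\le Cr$.
\end{proof}

Write $w_c^\pm$ for the solution with $a=\pm1$. By uniqueness and homogeneity,
the solution with $a=\pm t$, $t\ge0$, is $tw_c^\pm$. Let
$r_k^\pm(c)\in(0,\infty]$ be the $k$-th zero of $w_c^\pm$, taken to be $\infty$
if there are fewer than $k$ zeros, and put $r_0^\pm=0$.

If $w_c^\pm(L)\ne0$, then by Lemma \ref{ivp} i) and ii) the number of zeros in
$[0,L]$ is unchanged under small perturbations of $c$. Such $L$ are dense, so
\emph{the maps $r_k^\pm:E\to(0,\infty]$ are continuous}. For constant potentials
we find these zeros, as in \cite{BEQ}, by a Riccati inequality and scaling.

\begin{lem}\label{osc}
The function $w_1^\pm$ has infinitely many zeros
$\beta_1^\pm<\beta_2^\pm<\cdots\to\infty$. For a constant $\mu$ and $k\ge1$,
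\[
r_k^\pm(\mu)=\beta_k^\pm/\sqrt\mu\quad\text{if }\mu>0,\qquad
r_k^\pm(\mu)=\infty\quad\text{if }\mu\le0 .
\]
\end{lem}

\begin{proof}
The function $w=w_1^\pm$ satisfies $\alpha_1w''+(N-1)\alpha_2w'/r+w=0$ with
$\alpha_i(r)\in[\lambda,\Lambda]$. If it had no zero for large $r$, then
$z=-w'/w$ would satisfy
\[
z'\ge z^2+\frac1\Lambda-\frac br|z|\ge\frac12\Big(z^2+\frac1\Lambda\Big)
\]
for large $r$. The bounded function $\arctan(\sqrt\Lambda\,z)$ would then have
derivative at least $1/(2\sqrt\Lambda)$ on a half-line, which is impossible. The
zeros have no finite accumulation point because they are simple.

For $\mu>0$ we have $w_\mu^\pm(r)=w_1^\pm(\sqrt\mu\,r)$, and $w_0^\pm\equiv\pm1$.
Let $\mu<0$, and suppose that $w=w_\mu^\pm$ has a first zero $r_1$. Then $|w|$
attains its maximum over $[0,r_1]$ at some $\rho<r_1$ with $w'(\rho)=0$. The
equation gives $m(w''(\rho))=-\mu w(\rho)$ if $\rho>0$, and
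$Nm(w''(0))=-\mu w(0)$ if $\rho=0$. In both cases $w(\rho)w''(\rho)>0$, which
contradicts maximality.
\end{proof}

By Lemma \ref{ivp}, a pair $(\mu,u)$ is a nontrivial radial solution of \eqref{B}
if and only if, for some sign $\sigma$ and some $k\ge1$,
\begin{equation}\label{char}
r_k^\sigma(c)=1\quad\text{and}\quad u=tw_c^\sigma\ \text{ for some }t>0,
\qquad\text{where }c=c(\mu,u).
\end{equation}
In that case $u(0)$ has sign $\sigma$, and $u$ has exactly $k-1$ zeros in
$(0,1)$, all simple. Both radial theorems follow from this description.

\begin{proof}[Proof of Theorem \ref{spectrum}]
For $f=0$ we have $c=\mu$. By Lemma \ref{osc}, \eqref{char} says that
$\mu=\mu_k^\sigma:=(\beta_k^\sigma)^2$ and that $u$ is a positive multiple of
$\varphi_k^\sigma(r):=w_1^\sigma(\beta_k^\sigma r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define the continuous maps
\[
h(c)=\frac1{r_k^\sigma(c)}-1,\qquad W(c)=w_c^\sigma|_{[0,1]},
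\]
with $1/\infty=0$. Condition a) of Proposition \ref{cont} follows from Lemma
\ref{ivp} ii), the Arzel\`a--Ascoli theorem and $|w_c^\sigma(0)|=1$. By Lemma
\ref{osc},
\[
h(\mu)=\sqrt{\max(\mu,0)/\mu_k^\sigma}-1
\]
for constants $\mu$, so b) holds with $\mu_*=\mu_k^\sigma$. The set $\Sigma$ of
that proposition is the set $\Sigma_k^\sigma$ of pairs satisfying \eqref{char}.
Hence $\Sigma_k^\sigma$ contains an unbounded connected set $Z$ with
$(\mu_k^\sigma,0)\in\bar Z$.

Let $S_k^\sigma$ be the component of the set of nontrivial radial solutions that
contains $Z$. The sets $\Sigma_j^\tau$, for $j\ge1$ and $\tau=\pm$, partition the
nontrivial radial solutions. Each is relatively open, because it is singled out
among them by the open conditions
\[
\tau u(0)>0,\qquad r_{j-1}^\tau(c(\mu,u))<1<r_{j+1}^\tau(c(\mu,u)).
\]
Since $S_k^\sigma$ is connected, it lies in $\Sigma_k^\sigma$. This gives the
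stated sign and number of zeros.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AQ} A. Allendes, A. Quaas, Multiplicity results for extremal operators
through bifurcation, \emph{Discrete Contin. Dyn. Syst.} 29 (2011), 51--65.

\bibitem{Br} F. E. Browder, On continuity of fixed points under deformations of
continuous mappings, \emph{Summa Brasil. Math.} 4 (1960), 183--191.

\bibitem{BEQ} J. Busca, M. J. Esteban, A. Quaas, Nonlinear eigenvalues and
bifurcation problems for Pucci's operators, \emph{Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire} 22 (2005), 187--206; arXiv:math/0409298.

\bibitem{EFQ} M. J. Esteban, P. Felmer, A. Quaas, Eigenvalues for radially
symmetric non-variational fully nonlinear operators, arXiv:0908.1060.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{II} N. Ikoma, H. Ishii, Eigenvalue problem for fully nonlinear
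second-order elliptic PDE on balls, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 29 (2012), 783--812.

\bibitem{K} S. Kinoshita, On essential components of the set of fixed points,
\emph{Osaka Math. J.} 4 (1952), 19--22.

\bibitem{LS} J. Leray, J. Schauder, Topologie et \'equations fonctionnelles,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 51 (1934), 45--78.

\bibitem{LY} X. Li, B.-X. Yang, Existence and multiplicity for radially symmetric
solutions to Hamilton--Jacobi--Bellman equations, \emph{Electron. J. Differential
Equations} 2021, No. 31, 1--19.

\bibitem{L} P.-L. Lions, Bifurcation and optimal stochastic control,
\emph{Nonlinear Anal.} 7 (1983), 177--207.

\bibitem{LD} H. Luo, G. Dai, Global bifurcation from intervals for problems with
Pucci's operator, \emph{Z. Anal. Anwend.} 39 (2020), 67--81.

\bibitem{QS} A. Quaas, B. Sirakov, Principal eigenvalues and the Dirichlet
problem for fully nonlinear elliptic operators, \emph{Adv. Math.} 218 (2008),
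105--135.

\bibitem{R} P. H. Rabinowitz, Some global results for nonlinear eigenvalue
problems, \emph{J. Funct. Anal.} 7 (1971), 487--513.

\bibitem{RZ} C. Rebelo, F. Zanolin, On the existence and multiplicity of branches
of nodal solutions for a class of parameter-dependent Sturm--Liouville problems
via the shooting map, \emph{Differential Integral Equations} 13 (2000),
1473--1502.

\bibitem{SS} E. Solan, O. N. Solan, Browder's theorem through Brouwer's fixed
point theorem, arXiv:2107.02428.

\bibitem{Wi} N. Winter, $W^{2,p}$ and $W^{1,p}$-estimates at the boundary for
solutions of fully nonlinear, uniformly elliptic equations, \emph{Z. Anal.
Anwend.} 28 (2009), 129--164.

\bibitem{Wo} J. H. Wolkowisky, Nonlinear Sturm--Liouville problems, \emph{Arch.
Rational Mech. Anal.} 35 (1969), 299--320.

\end{thebibliography}
\end{document}
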